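# What a memory function fit proves about relaxation in liquid metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two viscous timescales found by inelastic X-ray scattering in liquid aluminum are parameters of an assumed memory function. We determine their meaning when the true relaxation spectrum is arbitrary. The maximum likelihood fit of an ideal spectrum is shown to interpolate the Laplace transform of the true memory function. So does a least squares fit that allows for resolution, detailed balance and a fixed thermal term. In both cases the fitted times lie strictly inside the true distribution, and the viscosity and both limiting sound speeds are underestimated. An exact sum rule measures the departure from a two-step decay. An overestimate of $c_\infty$, the sign reported in aluminum and lithium, cannot come from neglected relaxation channels in such a fit. It does follow from a rounding of the cusp at $t=0$.

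## I. INTRODUCTION

For about fifty years the collective dynamics of simple liquids has been described by a memory function with a fast and a slow decay [1]. Inelastic X-ray scattering (IXS) made this picture testable. Scopigno, Balucani, Ruocco and Sette found that one viscous relaxation time cannot reproduce the spectra of lithium [2] and aluminum [3], whereas two well separated times can. The same analysis has since been applied to many other metals [4].

On the theoretical side, later work has refined the choice of the lineshape. Sum rules have been built into mode expansions [5] and into recurrence relation closures, also for aluminum [6]. Bayesian inference has been used to select the number of modes [7]. In these approaches the output is still a set of parameters of a chosen model.

Two questions therefore remain. The first is what the fitted numbers say if the liquid has many relaxation channels, or a continuum of them. The second concerns the fitted infinite-frequency sound speed $c_\infty$, which exceeds the value calculated from the structure and the potential. This excess was attributed, without proof, to the cusp of the exponentials at $t=0$ [3,4].

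In this work we answer both questions for a class of fits defined below, and give an error term valid for any other fit. Several of our tools are classical:

- Moment bounds and multipoint Padé approximation of Stieltjes functions [8,9] have been applied to directly measured complex moduli [10].
- Optimal $L^2$ rational approximants interpolate at their reflected poles [11].
- Related results exist for exponential sums [12] and for Kullback–Leibler approximation of spectra [13].

Here, however, the memory function is not measured. It enters the spectrum nonlinearly, together with an unknown restoring frequency. To our knowledge, the interpolation property of the lineshape fit, the resulting sum rules and the sign of the error on $c_\infty$ are new. No new measurements or fits are reported.

## II. THE MEASUREMENT

We work at fixed wavevector $Q$. The generalized Langevin equation gives the Laplace transform of the normalized density correlator as

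$$
\tilde\phi(z)=\frac{G(z)}{1+zG(z)},\qquad G(z)=\frac{z+\tilde M(z)}{\omega_0^2}. \tag{1}
$$

Here $\omega_0^2=k_BTQ^2/mS(Q)=(c_0Q)^2$, and we define $\omega_\infty^2=\omega_0^2+M(0)=(c_\infty Q)^2$. The spectrum $s(\omega)=S(Q,\omega)/S(Q)$ is even, and

$$
\tilde\phi(z)=\int\frac{z\,s(\omega)}{z^2+\omega^2}\,d\omega ,\qquad {\rm Re}\,z>0. \tag{2}
$$

As in Ref. [3], the intensity is

$$
I(\omega)=E\int R(\omega-\omega')\,\frac{\beta\hbar\omega'}{1-e^{-\beta\hbar\omega'}}\,s(\omega')\,d\omega' ,
$$

with resolution function $R$ and unknown efficiency $E$.

All instrumental factors can be removed from $\tilde\phi$ by a linear filter. A similar use of the Laplace domain is made in X-ray Thomson scattering [14]. Let $\hat R(t)=\int R\,e^{i\omega t}d\omega$, and assume $|\hat R(t)|\ge Ce^{-\Gamma|t|}$ with $C>0$ and $\Gamma<\pi/\beta\hbar$. This covers the nearly Lorentzian IXS resolution and its mixtures with a Gaussian. Put

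$$
g(t)=\frac{2}{\pi\beta\hbar}\ln\coth\frac{\pi|t|}{2\beta\hbar},\qquad g_z=g*\tfrac12e^{-z|t|},
$$

$$
K(\omega)=\int\frac{g(t)}{\hat R(t)}e^{i\omega t}dt,\qquad K_z(\omega)=\int\frac{g_z(t)}{\hat R(t)}e^{i\omega t}dt .
$$

For ${\rm Re}\,z>\Gamma$ the integrals converge absolutely, so both filters are bounded.

Folding $K$ with $R$ gives $\tanh(\beta\hbar\omega/2)/(\beta\hbar\omega/2)$. This is the reciprocal of the even part of the detailed balance factor. Folding $K_z$ gives the same function times $z/(z^2+\omega^2)$. Equation (2) then yields

$$
\tilde\phi(z)=\frac{\int K_z I\,d\omega}{\int K I\,d\omega}. \tag{3}
$$

An intensity $J$ lost in masked or unscanned ranges changes the two integrals by at most $J\sup|K_z|$ and $J\sup|K|$.

## III. DATA ANALYSIS

We write the true memory function as

$$
M(t)=\omega_0^2\,\theta(t)+\int_{[0,\infty)} e^{-\lambda t}\,d\nu(\lambda). \tag{4}
$$

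The known thermal term is $\theta=(\gamma-1)e^{-D_TQ^2t}$. One may also set $\theta=0$ and count that channel in $\nu$.

The *relaxation hypothesis* is that $\nu$ is a finite positive measure. It allows any number of channels and any continuous distribution of rates. The quantity $\eta=\int d\nu/\lambda$, possibly infinite, is proportional to the generalized longitudinal viscosity.

An *$n$-channel model*, labeled $F$, has the form (4) with the same $\theta$, a free frequency $\omega_{0F}>0$, and strengths $\Delta_i^2>0$ at rates $0<\lambda_1<\dots<\lambda_n$. The model of Ref. [3] has $n=2$, $\lambda_1=1/\tau_\alpha$ and $\lambda_2=1/\tau_\mu$. A model is *exact* if $\omega_{0F}=\omega_0$ and $\nu_F=\nu$.

We consider sets of $2n+1$ nodes $z_j$ with ${\rm Re}\,z_j>0$, closed under conjugation and counted with multiplicity, such that

$$
\sum_j z_j^2\ge-2\omega_{\infty F}^2 . \tag{5}
$$

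Real nodes always satisfy this condition. A model *matches* if $\tilde\phi_F=\tilde\phi$ on such a set.

By Eq. (1),

$$
\tilde\phi-\tilde\phi_F=\frac{H}{(1+zG)(1+zG_F)},\qquad H=G-G_F . \tag{6}
$$

The denominators do not vanish for ${\rm Re}\,z>0$, because $1/z+G$ has a positive real part there. Matching thus means that $H$ vanishes at the nodes. The thermal term cancels from $H$ exactly.

### A. Fits that match

The natural criterion for photon counting is the Poisson likelihood. The first result shows that it enforces matching, although no nodes appear in it. Both fits below are taken in the limit of high statistics; errors are treated in Sec. III E.

**Theorem 1.** *Let the true spectrum come from any positive definite memory function.*

*(a) Take $\theta=0$ and an ideal spectrometer, and put $S=Es$, $S_F=E_Fs_F$. Every $n$-channel model that is a stationary point of*

$$
\mathcal L=\int\,[S\ln S_F-S_F]\,d\omega ,
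$$

*with all $2n+2$ parameters free, matches and has $E_F=E$.*

*(b) Keep the thermal term fixed. Choose at least $2n+1$ distinct real points $x_k>0$ and any weights $w_k>0$. Every $n$-channel model that is a stationary point of $\sum_k w_k[\tilde\phi(x_k)-\tilde\phi_F(x_k)]^2$ matches.*

By Eq. (3), the fit (b) is available at finite resolution if all $x_k>\Gamma$.

*Proof of (a).* Put $P(z)=\prod_i(z+\lambda_i)$ and

$$
d(z)=P(z)\,[z^2+\omega_{0F}^2+z\tilde M_F(z)]=\prod_{k=1}^{n+2}(z+v_k).
$$

The function $z+\omega_{0F}^2/z+\tilde M_F$ has a positive real part for ${\rm Re}\,z\ge0$, $z\neq0$, and $d(0)>0$. Hence ${\rm Re}\,v_k>0$. The three leading coefficients of $d$ give

$$
\sum_k v_k^2=\sum_i\lambda_i^2-2\omega_{\infty F}^2 . \tag{7}
$$

With $x=\omega^2$, the model spectrum is $S_F=(E_F\omega_{0F}^2/\pi)\,B(x)/D(x)$, where

$$
B=\sum_i\Delta_i^2\lambda_i\prod_{l\ne i}(x+\lambda_l^2),\qquad D=\prod_k(x+v_k^2).
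$$

The polynomial $B$ alternates in sign at the points $-\lambda_i^2$. Its $n-1$ zeros are therefore $-\kappa_l^2$ with $\kappa_l>0$.

Any variation of the parameters gives $\delta S_F=q(x)/D^2$ with $\deg q\le2n+1$. This linear map is injective. Indeed, if $\delta S_F=0$, Eq. (2) gives $\delta(E_F\tilde\phi_F)=0$. The limit $z\to\infty$ gives $\delta E_F=0$. Then $\delta G_F=0$, and its partial fractions force all the other variations to vanish. Both spaces have dimension $2n+2$, so every such $q$ occurs.

Since $\delta S_F/S_F$ is bounded, we may differentiate under the integral. Stationarity becomes

$$
\int(S-S_F)\,\frac{q(\omega^2)}{B(\omega^2)D(\omega^2)}\,d\omega=0\qquad\text{for all }\deg q\le2n+1 .
$$

Now $BD$ has degree $2n+1$. The choice $q=BD$ gives $E_F=E$. The remaining partial fractions are $1/(\omega^2+z_j^2)$, with higher powers at repeated zeros, where $z_j$ runs over the $v_k$ and the $\kappa_l$. By Eq. (2), $\tilde\phi_F=\tilde\phi$ at these $2n+1$ points. Equation (7) implies condition (5). ∎

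*Proof of (b).* The variations of $G_F$ are the functions $r/P^2$, where $r$ is a multiple of $zP^2$ plus any polynomial of degree at most $2n-1$. By Eq. (6), stationarity means $\sum_k w'_kH(x_k)r(x_k)=0$ for all such $r$, with positive $w_k'$.

Suppose that $H$ has at most $2n$ positive zeros, and let $\zeta_l$ be those at which it changes sign. If there are fewer than $2n$ of these, take $r=\prod_l(z-\zeta_l)$. If there are $2n$, take

$$
r=\Big(z+2\sum_i\lambda_i+\sum_l\zeta_l\Big)\prod_l(z-\zeta_l),
$$

whose two leading coefficients are those of $zP^2$. In both cases $Hr$ keeps one sign and is nonzero at some $x_k$, which is a contradiction. Hence $H$ has at least $2n+1$ positive zeros. ∎

### B. An exact identity

For any model and any set of nodes, define

$$
\Omega(z)=\prod_j(z-z_j),\qquad \Omega_+(\lambda)=\prod_j(\lambda+z_j)=-\Omega(-\lambda),
$$

$$
Z=\sum_jz_j,\qquad Y=\tfrac12\Big(Z^2+\sum_jz_j^2\Big).
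$$

Both $Z$ and $\Omega_+(\lambda)$, $\lambda\ge0$, are positive. The differences between liquid and model are described by

$$
a=\frac1{\omega_0^2}-\frac1{\omega_{0F}^2},\qquad
b=\frac{\omega_\infty^2}{\omega_0^2}-\frac{\omega_{\infty F}^2}{\omega_{0F}^2},\qquad
d\mu=\frac1{\Omega_+}\Big(\frac{d\nu}{\omega_0^2}-\frac{d\nu_F}{\omega_{0F}^2}\Big).
$$

Here $\nu$ may be any finite signed measure.

We have $H=az+\int\Omega_+\,d\mu/(z+\lambda)$. For distinct nodes, partial fractions give

$$
\frac{H(z)}{\Omega(z)}=-\int\frac{d\mu(\lambda)}{z+\lambda}+\sum_j\frac{h_j}{z-z_j},\qquad h_j=\frac{H(z_j)}{\Omega'(z_j)} . \tag{8}
$$

For repeated nodes the last sum is replaced by the polar parts. In either case it vanishes for a matching model.

As $z\to+\infty$, the left side equals

$$
az^{-2n}+aZz^{-2n-1}+(b+aY)z^{-2n-2}+o(z^{-2n-2}).
$$

Comparing coefficients, we obtain for every polynomial $p=\sum_{k\le2n+1}p_k\lambda^k$

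$$
\int p\,d\mu=a\,(p_{2n-1}-Zp_{2n}+Yp_{2n+1})+b\,p_{2n+1}+\epsilon[p], \tag{9}
$$

where $\epsilon[p]=\sum_jh_j\,p(-z_j)$.

Let $\mathcal P$ be the space of polynomials of degree at most $2n$ with $p_{2n-1}=Zp_{2n}$. For a matching model, $\int p\,d\mu=0$ on $\mathcal P$.

Now choose any $\ell_1,\dots,\ell_n\ge0$ and put

$$
W=\prod_i(\lambda-\ell_i)^2,\qquad \Theta=Z+2\sum_i\ell_i,
$$

$$
V=\frac1\Theta\Big(\frac{\Theta^2}2-\sum_i\ell_i^2+\frac12\sum_jz_j^2+\omega_{\infty F}^2\Big).
$$

Condition (5) gives $V>0$.

For $p=W$, the bracket in Eq. (9) is $-\Theta$. For $p=\lambda W$, it is $V\Theta-\omega_{\infty F}^2$. Moreover, $b-a\omega_{\infty F}^2=(\omega_\infty^2-\omega_{\infty F}^2)/\omega_0^2$. Therefore

$$
\int W\,d\mu=-a\Theta+\epsilon[W], \tag{10}
$$

$$
\int(\lambda+V)\,W\,d\mu=\frac{\omega_\infty^2-\omega_{\infty F}^2}{\omega_0^2}+\epsilon[(\lambda+V)W]. \tag{11}
$$

One remark will be used twice. Suppose that the model matches and that $\mu$ is carried by the $n$ points $\ell_i$. Then Eq. (10) gives $a=0$. Also $\mu=0$, because $\mu$ annihilates all polynomials of degree at most $n-1$. Such a model is exact.

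### C. Bounds without an ansatz

From now on $\ell_i=\lambda_i$, unless stated otherwise.

**Theorem 2.** *Under the relaxation hypothesis, every matching model that is not exact has the following properties.*

*(i) $c_{0F}<c_0$, $\;c_{\infty F}<c_\infty\;$ and $\;\eta_F<\eta$.*

*(ii) The true spectrum $\nu$ has positive weight in each of the intervals $[0,\lambda_1)$, $(\lambda_1,\lambda_2),\dots,(\lambda_n,\infty)$.*

*(iii) With $S_F(Q)=k_BTQ^2/m\omega_{0F}^2$,*

$$
\frac{S_F(Q)}{S(Q)}-1=\frac1\Theta\int\frac{W}{\Omega_+}\,d\nu,\qquad
\omega_\infty^2-\omega_{\infty F}^2=\int\frac{(\lambda+V)W}{\Omega_+}\,d\nu . \tag{12}
$$

*Proof.* The polynomial $W$ vanishes on $\nu_F$, so Eqs. (10) and (11) reduce to Eq. (12). By the preceding remark, $\nu$ has weight away from the fitted rates. Both integrals are thus positive, which proves the first two inequalities in (i).

For the third, assume $\eta<\infty$. Equation (8) at $z\to0^+$ gives

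$$
\frac{\eta}{\omega_0^2}-\frac{\eta_F}{\omega_{0F}^2}=\Omega_+(0)\int\frac{d\mu}{\lambda}.
$$

The polynomial $[(1+\lambda/\Theta)W(\lambda)/W(0)-1]/\lambda$ belongs to $\mathcal P$. Hence

$$
\int\frac{d\mu}\lambda=\int\frac{(1+\lambda/\Theta)\,W}{\lambda\,W(0)}\,d\mu>0 .
$$

Since $\omega_0>\omega_{0F}$, we get $\eta>\eta_F$.

For (ii), consider the following members of $\mathcal P$:

$$
\frac{W\,(\lambda+\Theta-\lambda_1)}{\lambda-\lambda_1},\qquad
\frac{W}{(\lambda-\lambda_i)(\lambda-\lambda_{i+1})},\qquad
\frac{W\,(\lambda+\Theta-\lambda_n)}{\lambda_n-\lambda}.
$$

On $[0,\infty)$, each vanishes only at the fitted rates and is negative precisely on one of the listed intervals. Its integral against $d\nu/\Omega_+$ is zero. Since $\nu$ is not carried by the fitted rates, it must have weight in that interval. ∎

For $n=2$, the liquid therefore contains viscous relaxations slower than $\tau_\alpha$ and faster than $\tau_\mu$. The fitted ratio $\tau_\alpha/\tau_\mu$ is a lower bound on the true spread. In the fit (b), the thermal channel plays no part in this statement. The bounds cannot be improved from the values at the nodes, because the model itself is an admissible liquid with those values.

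Matching models always exist. Suppose that $\nu$ has more than $n$ points of support, and prescribe distinct real nodes. A nonzero $p\in\mathcal P$ cannot have $2n$ nonnegative zeros, since their sum would be $-Z$. If $p_{2n}=0$, its degree is at most $2n-2$. Thus $\mathcal P/(1+\lambda)^{2n}$ is a Chebyshev system of dimension $2n$ on $[0,\infty]$.

For such a system, the Markov–Krein theorem [8] states that a positive measure with more than $n$ support points has the same moments as exactly one positive measure with $n$ interior atoms. This fixes the $\lambda_i$ and the ratios $\Delta_i^2/\omega_{0F}^2$, and hence $\mu$. Setting $a=\int\lambda^{2n-1}d\mu$ in Eq. (9) makes all $h_j$ vanish. Equation (10) gives $a<0$, so $\omega_{0F}^2>0$. The matching model is therefore unique for these nodes.

### D. The excess of the fitted $c_\infty$

Theorem 2 gives the sign opposite to the one reported in aluminum and lithium. The observed sign appears when the cusp is rounded.

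**Theorem 3.** *Let the true memory function be positive definite and of the form*

$$
M(t)=\omega_0^2\theta(t)+\sum_{i=1}^nA_ie^{-\ell_it}-\int e^{-\lambda t}d\nu_-(\lambda), \tag{13}
$$

*with $A_i>0$ and any finite $\nu_-\ge0$. Every matching $n$-channel model that is not exact has $c_{0F}>c_0$ and $c_{\infty F}>c_\infty$.*

*Proof.* Build $W$ on the true rates $\ell_i$. Away from these points $\mu$ is nonpositive, and it is nonzero because the model is not exact. The left sides of Eqs. (10) and (11) are therefore negative. ∎

The class (13) contains the simplest two-step decay with zero initial slope,

$$
A_1e^{-\ell_1t}+A_2e^{-\ell_2t}-\frac{A_1\ell_1+A_2\ell_2}{L}\,e^{-Lt},\qquad L>\ell_2>\ell_1>0 .
$$

Its spectrum is proportional to $\sum_iA_i\ell_i[(\omega^2+\ell_i^2)^{-1}-(\omega^2+L^2)^{-1}]$, which is positive. For this class, Theorem 3 proves the explanation proposed in Ref. [3].

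A zero initial slope alone does not force an overestimate. To see this, start from a liquid with exactly two channels. The Hessian of $\mathcal L$ at the exact model is nonsingular, by the injectivity shown in the proof of Theorem 1(a). The derivatives of $\ln S_F$ with respect to the parameters are bounded and continuous in $\omega$. By the implicit function theorem, the likelihood fit persists and varies continuously under small changes of $S$ in the sense of weak convergence.

Now add a weak third channel, so that $c_{\infty F}<c_\infty$ by Theorem 2. Then cancel the initial slope with a term proportional to $L^{-1}e^{-Lt}$, as above. For large $L$, both the spectrum and $M(0)$ change arbitrarily little, and the underestimate survives. The sign of the error thus reflects a competition between rounding and unresolved relaxation.

### E. Finite accuracy and the two-step decay

Equations (9)–(11) hold whether or not the model matches. They therefore apply to any published fit, whatever its weights and energy window. One chooses distinct nodes satisfying (5), with ${\rm Re}\,z_j>\Gamma$. The residuals $h_j$ and their uncertainties follow from Eq. (3) and $G=\tilde\phi/(1-z\tilde\phi)$.

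Under the relaxation hypothesis the left side of Eq. (11) is nonnegative, so

$$
\omega_{\infty F}^2-\omega_\infty^2\le\omega_0^2\sum_j|h_j|\,|V-z_j|\,|W(-z_j)| . \tag{14}
$$

If this inequality is violated, no set of relaxation channels can reproduce both the lineshape and the independently known $c_\infty$.

The two timescales can be tested in the same way. Take $n=2$ and a cut $\sigma$ between $\lambda_1$ and $\lambda_2$. The polynomials

$$
p_-=(\sigma-\lambda)(\lambda-\lambda_2)^2(\lambda+Z+\sigma+2\lambda_2),
$$

$$
p_+=(\lambda-\sigma)(\lambda-\lambda_1)^2(\lambda+Z+\sigma+2\lambda_1)
$$

belong to $\mathcal P$. On $[0,\infty)$, the first is positive only below $\sigma$ and the second only above it. With $u_\pm=p_\pm/\Omega_+$, Eq. (9) gives

$$
\frac{\nu([0,\sigma))}{\omega_0^2}\ge\frac{u_-(\lambda_1)\,\Delta_1^2/\omega_{0F}^2-|\epsilon[p_-]|}{\max_{\lambda\ge0}u_-},\qquad
\frac{\nu((\sigma,\infty))}{\omega_0^2}\ge\frac{u_+(\lambda_2)\,\Delta_2^2/\omega_{0F}^2-|\epsilon[p_+]|}{\max_{\lambda\ge0}u_+}. \tag{15}
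$$

For any closed band $\mathcal B\subset(\lambda_1,\lambda_2)$, Eq. (10) gives

$$
\nu(\mathcal B)\le\Big[\Theta\Big(\frac{S_F(Q)}{S(Q)}-1\Big)+\omega_0^2\,|\epsilon[W]|\Big]\max_{\mathcal B}\frac{\Omega_+}{W}. \tag{16}
$$

Thus the slow and the fast strengths are bounded from below, and the strength between them is bounded from above.

In Ref. [3], the comparison of the fitted $S(Q)$ with its thermodynamic value served as a check of the normalization. Equations (12) and (16) show that this comparison also tests the two-step decay. For a matching fit, $S_F(Q)=S(Q)$ holds if and only if the model is exact.

To indicate the size of the constants, we take round values of the order expected in aluminum near $Q=7$ nm$^{-1}$. They are not data, and the thermal term is omitted:

- $\omega_{0F}=33$ ps$^{-1}$;
- rates $2$ and $30$ ps$^{-1}$, with strengths $150$ and $1350$ ps$^{-2}$;
- nodes $3$, $8$, $25$ and $8\pm45i$ ps$^{-1}$.

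Then $\Theta=116$ ps$^{-1}$ and $V\simeq59$ ps$^{-1}$. For a matching fit, Eq. (15) places at least about $0.19\,\Delta_1^2$ below $4$ ps$^{-1}$, and at least about $0.6\,\Delta_2^2$ above $15$ ps$^{-1}$. If $\tilde\phi_F$ agrees with $\tilde\phi$ at the nodes to a small relative error $\delta$, Eq. (14) limits the relative excess of $c_{\infty F}$ to about $4\delta$. The test is therefore useful at percent accuracy.

## IV. CONCLUSION

In this work the two-timescale description of liquid metals has been turned into statements that hold for an arbitrary distribution of relaxation times. For a matching fit, the separation of the times, the viscosity and the two limiting sound speeds are lower bounds on the true values. The errors on $S(Q)$ and $c_\infty$ are exact positive integrals over the relaxation strength that lies away from the fitted rates.

As for the fast process, neglected relaxation channels and a rounded initial decay shift the fitted $c_\infty$ in opposite directions. An excess larger than the bound (14) shows that the spectrum resolves a part of the memory function that is not a sum of positive relaxations. This test does not distinguish binary collisions from vibrations in a disordered structure.

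The published aluminum fits used a finite, masked window and are not known to match. Applying Eqs. (14)–(16) to them requires the measured spectra, which we have not reanalyzed. We therefore do not claim that the small excess reported in Ref. [3] violates Eq. (14). Deciding this requires only five filtered integrals of each spectrum, one normalization integral, and the static values of $S(Q)$ and $c_\infty(Q)$.
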